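# A Short Proof that Deterministic One-Counter Automata are Learnable in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mathew, Penelle and Sreejith that deterministic one-counter automata (DOCAs) can be learned in polynomial time from membership and minimal equivalence queries. Our learner lists polynomially many sequences of residuals of the target language and repeatedly deletes any sequence that lacks a suitable successor. The sequences that remain are the states of its hypothesis. The only result we use without proof is the polynomial bound of Böhm, Göller and Jančar on distinguishing words, on which the original proof also relies.

## 1 Introduction

In active learning, a learner identifies an unknown language by questioning a teacher. Angluin's algorithm $L^*$ [1] does this in polynomial time for regular languages. A *deterministic one-counter automaton* (DOCA) extends a finite automaton with a counter, which it can test for zero, change by one, or reset. The learner never sees this counter, and has to design its own from the language alone.

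#### Our contribution

We give a new algorithm and a new proof for the following theorem.

**Theorem 1** (Mathew, Penelle and Sreejith [10]). *There is an algorithm that, given membership and minimal equivalence queries for a language $L\subseteq\Sigma^*$ recognised by a DOCA, outputs a DOCA recognising $L$. Its running time, and hence its number of queries, is polynomial in $|\Sigma|$ and in the number $n$ of states of a smallest DOCA for $L$. The algorithm is not given $n$.*

The automata and the queries are those of [10]. The algorithm $\mathrm{OL}^*$ of that paper rests on a periodicity lemma for lexicographically minimal words. It colours a part of a finite automaton, repairs the states that the colouring misses, builds partial automata with large counter steps, checks each of them, and glues them together. We need no periodicity lemma, and one deletion loop replaces the remaining steps. The price is a larger polynomial: our output has $O(n^{16})$ states, against $O(n^{10})$ in [10].

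#### Literature review

Berman and Roos [3] announced polynomial time learning and equivalence checking for one-counter automata, but Böhm, Göller and Jančar [4] report that the proofs given there could not be verified. Fahmy and Roos [7], Neider and Löding [12], and Bruyère et al. [5] learn subclasses of DOCAs by finding a repeating pattern in the automaton of residuals. This pattern can be exponentially large in $n$ (see [10]). For real-time automata, there are also methods based on SAT solving [11] and on state merging [8]. We know of no proof of Theorem 1 other than the one in [10].

Several of our ideas come from [10]. These are to begin with a DFA that is correct on short words, to draw states from pumped sequences $xy^iz$ explored in parallel, to group configurations by state and counter value modulo the effect of $y$, and to finish with the bound of [4]. Lemma 4 is the hill-cutting argument that goes back to Valiant and Paterson [14], written out with resets; see also [6, 10]. Lemma 5 is $L^*$ with the counterexample analysis of Rivest and Schapire [13]. Generating too many candidates and removing the wrong ones is familiar from grammar learning [2, 9]. What is new is the set of candidates and the proof that deletion alone turns it into a DOCA (Sections 4.3 and 5).

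#### Organisation

Section 2 fixes the definitions, and Section 3 explains the idea. Section 4 proves the tools. Section 5 gives the algorithm and its correctness proof, and Section 6 concludes.

## 2 Preliminaries

We fix a finite non-empty alphabet $\Sigma$, and leave the polynomial dependence of running times on $|\Sigma|$ implicit. Intervals $[i,j]$ are intervals of integers. Two languages or automata *agree up to length $\ell$* if they accept the same words of length at most $\ell$.

### 2.1 Deterministic one-counter automata

**Definition 2.** A *DOCA* is a tuple $\mathcal A=(Q,\iota,F,\delta)$ with a finite set of states $Q$, an initial state $\iota$, and final states $F\subseteq Q$. For each $q\in Q$ and $a\in\Sigma$ it has transitions
$$\delta(q,0,a)\in Q\times\{0,+1\},\qquad \delta(q,1,a)\in Q\times\{-1,0,+1,\mathit{reset}\}.$$

For a counter operation $e$, let $e(k)=0$ if $e=\mathit{reset}$, and $e(k)=k+e$ otherwise. A *configuration* is a pair $c=(q,k)\in Q\times\mathbb N$. We write $|c|=k$ and $c+j=(q,k+j)$. If $\delta(q,\min(k,1),a)=(q',e)$, then $c\cdot a=(q',e(k))$, and this extends to words.

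Let $\mathcal A(w)=(\iota,0)\cdot w$. Configurations of this form are *reachable*, and $|\mathcal A(w)|\le |w|$. A word $w$ is accepted from $c$ if the state of $c\cdot w$ is final. The language of $\mathcal A$ consists of the words accepted from $(\iota,0)$.

A run uses the same transitions when it is shifted up or down, as long as they are all taken at positive counter values. In particular:

> **(Shift)** Let $|c|\ge|z|$. If the run of $z$ from $c$ has no reset, then $(c+j)\cdot z=(c\cdot z)+j$ for all $j\ge0$. If it has a reset, then $(c+j)\cdot z=c\cdot z$ for all $j\ge 0$.

**Proposition 3** ([4]). *There is a polynomial $f$ such that, for every $k$, two DOCAs with at most $k$ states each have the same language whenever they agree up to length $f(k)$.*

In [4] this is stated for trace equivalence of two zero configurations of one automaton, with more general resets. To obtain our form, take the disjoint union of the two DOCAs, use resets of period 1, and mark final states by a loop on a fresh letter. We fix an increasing such $f$ with $f(k)\ge k$.

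### 2.2 Active learning paradigm

The teacher holds a language $L$ and answers two kinds of questions.

1. A *membership query* asks whether a given word is in $L$.
2. A *minimal equivalence query* submits a DOCA. The answer is *yes* if its language is $L$. Otherwise it is a shortest word on which the two languages differ.

From now on, $\mathcal A=(Q,\iota,F,\delta)$ is a smallest DOCA for $L$, and $n=|Q|$. We write $L_c$ for the set of words accepted from the configuration $c$ of $\mathcal A$. The *residual* of a word $u$ is $L_u=\{v\mid uv\in L\}=L_{\mathcal A(u)}$. For a letter $a$ we put $a^{-1}L_u=L_{ua}$.

## 3 Discussion

### 3.1 States as sequences of residuals

A state $q$ of a DOCA describes a sequence of languages $L_{(q,0)},L_{(q,1)},\dots$, one for each counter value. We look for such sequences, and call them *columns*.

For example, let $L=\{a^kb^kc\mid k\ge1\}$, and put $\rho(i)=L_{a^{i+1}}$ and $\sigma(i)=L_{a^{i+1}b}=\{b^ic\}$. Then
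$$a^{-1}\rho(i)=\rho(i+1),\qquad b^{-1}\rho(i)=\sigma(i),\qquad b^{-1}\sigma(i)=\sigma(i-1)\ \text{ for } i>0 .$$
These identities can be read as transitions between states $\rho$ and $\sigma$, with operations $+1$, $0$ and $-1$. A set of columns that supplies all the transitions its members need is called *closed*.

### 3.2 Overview of the algorithm

The learner proceeds in three steps.

1. It learns a DFA that is correct on all words up to a polynomial length. This lets it compare residuals of short words.
2. It lists a polynomial *pool* of columns of the form $L_{xy^jz},L_{xy^{j+1}z},\dots$.
3. It deletes columns until the rest is closed.

A closed set is correct wherever its columns came from. A union of closed sets is closed, so wrong candidates do no harm. We therefore only have to show that a suitable closed subset of the pool *exists*, and for this we may look inside $\mathcal A$.

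The subset has constant columns for configurations below height $3n^2$, and pumped columns for the others. Two features keep the argument short. First, we take loops well below this threshold and only pump upwards, so one occurrence of a loop is enough. Second, at counter value zero the hypothesis may move to *any* column with the right bottom entry. Columns that come from different loops therefore need no gluing.

## 4 Preliminary results

### 4.1 Short reachability witnesses

**Lemma 4.** *Let $h\ge1$. Every reachable configuration $c$ with $|c|\le h$ is reached by a word of length less than $n(h+2n^2+1)$.*

*Proof.* Take a shortest run from $(\iota,0)$ to $c$. It repeats no configuration, so it suffices to show that its counter never exceeds $h+2n^2$. Suppose that it does at some time $\tau$.

For $k\in[h,h+2n^2]$, let $\alpha_k$ be the last time before $\tau$ with counter value $k$. Let $\beta_k$ be the first time after $\tau$ with counter value at most $k$. Strictly between these times the counter exceeds $k$. The configuration at $\alpha_k$ is some $(p,k)$. The one at $\beta_k$ is some $(q,k)$, entered by a decrement, or some $(q,0)$, entered by a reset.

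There are $2n^2$ choices of $p$, $q$ and the kind of last step, so two values $k<k'$ make the same choice. Let $v$ be the word read from $\alpha_{k'}$ to $\beta_{k'}$. Its transitions are all taken at counter values at least $k'$. Hence $v$ uses the same transitions from $(p,k)$, and leads to the configuration at time $\beta_k$. Since $\alpha_k<\alpha_{k'}$ and $\beta_{k'}\le\beta_k$, reading $v$ in place of the part from $\alpha_k$ to $\beta_k$ gives a shorter run, a contradiction. ∎

### 4.2 Comparing residuals

**Lemma 5.** *Given $\ell$, the learner can find a DFA that agrees with $L$ up to length $\ell$, in time polynomial in $n$ and $\ell$.*

*Proof.* We maintain sets of words $U$ and $E$, both initially $\{\varepsilon\}$. The words of $E$ have length at most $\ell$. Call $u$ and $u'$ *alike* if $L_u\cap E=L_{u'}\cap E$, which membership queries decide. No two words of $U$ will be alike. By (Shift), the languages $L_{(q,k)}$ and $L_{(q,\ell)}$ agree up to length $\ell$ when $k\ge\ell$. Hence $|U|\le n(\ell+1)$ at all times.

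As long as some $ua$, with $u\in U$ and $a\in\Sigma$, is alike to no word of $U$, add it to $U$. Then form the DFA with states $U$, initial state $\varepsilon$ and final states $U\cap L$, in which $a$ leads from $u$ to the word of $U$ alike to $ua$. Submit it as a DOCA that ignores its counter. If the answer is *yes*, or a word longer than $\ell$, return this DFA. It is correct up to length $\ell$ because counterexamples are shortest.

Otherwise let $a_1\cdots a_r$ be the counterexample, and let $u_i$ be the state after $i$ letters. The statement "$u_ia_{i+1}\cdots a_r\in L$" has different truth values for $i=0$ and $i=r$. Use membership queries to find an $i$ such that it changes between $i-1$ and $i$. Add $a_{i+1}\cdots a_r$ to $E$, and repeat. The word $u_{i-1}a_i$ was alike only to $u_i$ and no longer is, so $U$ grows.

Thus there are at most $n(\ell+1)$ iterations, each adding one word to $E$. The words of $U$ are shorter than $|U|$, since $U$ is prefix-closed. The time bound follows. ∎

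**Lemma 6.** *Let $\mathcal D$ be a DFA that agrees with $L$ up to length $t+f(n+t)$, and let $|u|,|v|\le t$. Then $L_u=L_v$ if and only if no word of length at most $f(n+t)$ distinguishes the states that $\mathcal D$ reaches on $u$ and on $v$.*

*Proof.* The condition on $\mathcal D$ says that $L_u$ and $L_v$ agree up to length $f(n+t)$. The language $\Sigma^tL_u$ has a DOCA with $n+t$ states: a chain of $t$ new states reads any $t$ letters and leads to the configuration $\mathcal A(u)$. The same holds for $v$. If $L_u$ and $L_v$ agree up to length $f(n+t)$, then so do $\Sigma^tL_u$ and $\Sigma^tL_v$. These are then equal by Proposition 3, and so $L_u=L_v$. The converse is immediate. ∎

A breadth-first search on pairs of states of $\mathcal D$ checks this condition in polynomial time.

### 4.3 Closed sets of columns

Fix $K\ge1$. A *column* is a sequence $\rho=(\rho(0),\dots,\rho(K))$ of residuals of $L$, and $\rho(0)$ is its *bottom entry*.

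**Definition 7.** A set $S$ of columns is *closed* if the following hold for every $\rho\in S$ and $a\in\Sigma$.

- **(C1)** Either all entries of $\rho$ contain $\varepsilon$, or none does.
- **(C2)** There is $(\rho',e)\in S\times\{0,+1\}$ with $a^{-1}\rho(0)=\rho'(e(0))$.
- **(C3)** There is $(\rho',e)\in S\times\{-1,0,+1,\mathit{reset}\}$ with $a^{-1}\rho(i)=\rho'(e(i))$ for all $0<i<K$.

Let $S$ be closed and $\rho_0\in S$. The DOCA $\mathcal B(S,\rho_0)$ has states $S$ and initial state $\rho_0$. Its final states are the columns whose entries contain $\varepsilon$. Its transitions on $a$ from $\rho$, at zero and at positive counter values, are any pairs given by (C2) and (C3) respectively.

**Lemma 8.** *If $S$ is closed, $\rho_0\in S$ and $\rho_0(0)=L$, then $\mathcal B(S,\rho_0)$ agrees with $L$ up to length $K$.*

*Proof.* By induction, using (C2) and (C3), a word $w$ with $|w|\le K$ leads to a configuration $(\rho,i)$ with $i\le|w|$ and $\rho(i)=L_w$. By (C1), the state $\rho$ is final exactly when $\varepsilon\in L_w$, that is, when $w\in L$. ∎

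To *prune* a finite set of columns, repeatedly delete a column that violates (C1), (C2) or (C3) with respect to the current set. The result is closed. It contains every closed subset of the original set, because no member of such a subset can be the first of that subset to be deleted.

## 5 The learning algorithm

### 5.1 Learning in polynomial time

The algorithm tries $N=1,2,\dots$ as a guess for $n$. In round $N$ it uses the parameters
$$m=6N^4,\qquad K=f(m^4),\qquad t=m(m+K).$$
A residual $L_u$ is stored as the word $u$. Residuals are compared by the test of Lemma 6 with $N$ in place of $n$. This test always takes polynomial time, and it is correct when $N=n$.

> **Algorithm Learn.** For $N=1,2,\dots$:
>
> 1. Find a DFA $\mathcal D$ that agrees with $L$ up to length $t+f(N+t)$, by Lemma 5.
> 2. Compute $P=\mathrm{Pool}(N)$.
> 3. Prune $P$, and call the result $S$.
> 4. If some $\rho_0\in S$ has bottom entry $L$, submit $\mathcal B(S,\rho_0)$ for one such $\rho_0$. If the answer is *yes*, return this DOCA.

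The procedure Pool, defined in Section 5.2, has the following specification.

**Lemma 9** (Pool specification).

1. *$\mathrm{Pool}(N)$ takes polynomially many steps in $N$, and compares only residuals of words of length at most $t$. It returns at most $m^4$ columns, whose entries are stored as words of length less than $t$. This holds whatever the outcomes of the comparisons.*
2. *If $N=n$, then its output has a closed subset containing a column with bottom entry $L$.*

*Proof of Theorem 1, assuming Lemma 9.* The algorithm returns only a DOCA that the teacher has confirmed.

Each round $N\le n$ takes time polynomial in $n$. For steps 1 and 2 this follows from Lemmas 5 and 9(1). Pruning makes at most $m^4$ deletions, each found with polynomially many comparisons and membership tests on words of length at most $t$. All counterexamples have polynomial length by Proposition 3.

Suppose round $N=n$ is reached. All its comparisons are correct by Lemma 6. By Lemma 9(2), a column with bottom entry $L$ survives pruning. By Lemma 8, the submitted DOCA agrees with $\mathcal A$ up to length $K=f(m^4)$. Both automata have at most $m^4$ states, so they have the same language by Proposition 3. Hence the algorithm stops by round $n$, with at most $(6n^4)^4$ states in its output. ∎

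### 5.2 Constructing the pool

For words $x$ and $y$, define
$$z\approx_{x,y}z'\quad\iff\quad L_{xy^iz}=L_{xy^iz'}\ \text{ for all } 0\le i<m+K .$$
This equivalence relation is preserved by appending a letter, so its classes form a deterministic transition system.

Let $Z_{x,y}$ be the list of words found by a breadth-first search of this system that stops at $m$ classes. Explicitly, start with the list $(\varepsilon)$ and process its words in order. For the current word $z$ and each letter $a$, append $za$ if the list has fewer than $m$ words and none of them is equivalent to $za$.

The list is prefix-closed, so its words are shorter than $m$. Breadth-first search finds classes in order of the length of their shortest words. With correct comparisons we therefore have:

> **(Search)** If the words of length less than $r$ fall into at most $m$ classes of $\approx_{x,y}$, then each of them is equivalent to a word of $Z_{x,y}$.

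The relation $\approx_{\varepsilon,\varepsilon}$ is equality of residuals. We put $W=Z_{\varepsilon,\varepsilon}$, and define
$$\mathrm{Pool}(N)=\Big\{\big(L_{xy^{j}z},\,L_{xy^{j+1}z},\,\dots,\,L_{xy^{j+K}z}\big)\ \Big|\ xy\in W,\ z\in Z_{x,y},\ 0\le j<m\Big\}.$$
Here $(x,y)$ ranges over all factorisations of words of $W$, and either factor may be empty.

*Proof of Lemma 9(1).* There are at most $m^2$ pairs $(x,y)$, and at most $m$ choices for each of $z$ and $j$. Each search makes at most $m^2|\Sigma|(m+K)$ comparisons. Every word involved has the form $xy^iz$ or $xy^iza$, with $|xy|,|z|<m$ and $i<m+K$. Finally, $|xy^iz|<m(m+K-1)+m=t$. ∎

### 5.3 A closed subset of the pool

It remains to prove Lemma 9(2). Let $N=n$, so that $m=6n^4$ and all comparisons are correct. Write $P=\mathrm{Pool}(n)$ and $H=3n^2$. For a configuration $c$ and $d\ge0$, let
$$\mathrm{col}(c,d)=(L_c,\,L_{c+d},\,\dots,\,L_{c+Kd}).$$

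For $d\in[1,n]$, let $G_d$ be the following graph on $Q\times\mathbb Z/d\mathbb Z$. It has an $a$-labelled edge from $(q,k)$ to $(q',k+e)$ whenever $\delta(q,1,a)=(q',e)$ and $e\ne\mathit{reset}$. The *vertex* of a configuration $(q,k)$ is $(q,k\bmod d)$.

**Definition 10.** Let $d\in[1,n]$. A pair $(x,y)$ with $xy\in W$ is a *$d$-pump* if
$$n^2\le|\mathcal A(x)|\le2n^2\qquad\text{and}\qquad \mathcal A(xy^i)=\mathcal A(x)+id\ \text{ for all } i\ge0 .$$
A configuration is *$d$-good* if, for some $d$-pump $(x,y)$, its vertex is reachable in $G_d$ from the vertex of $\mathcal A(x)$.

A $d$-good configuration stays $d$-good when $d$ is added to or subtracted from its counter. It also stays $d$-good under a transition that is taken at a positive counter value and is not a reset.

**Lemma 11.** *If $w\in W$ and $|\mathcal A(w)|\ge H$, then $\mathcal A(w)$ is $d$-good for some $d\in[1,n]$.*

*Proof.* For $k\in[n^2,n^2+n]$, let $w_k$ be the longest prefix of $w$ with $|\mathcal A(w_k)|=k$. The counter rises by at most one per step and ends above $k$. So $w_k$ exists, and the counter stays above $k$ after it. In particular, $w_k$ gets longer as $k$ grows, and the run after $w_k$ has no reset and no transition at zero.

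Two of the $n+1$ configurations $\mathcal A(w_k)$ share a state, say those for $k$ and $k+d$. Write $x=w_k$ and $xy=w_{k+d}$. Then $xy\in W$, since $W$ is prefix-closed. Shifting the run of $y$ upwards gives $\mathcal A(xy^i)=\mathcal A(x)+id$ for all $i$, so $(x,y)$ is a $d$-pump. The run from $\mathcal A(x)$ to $\mathcal A(w)$ traces a path in $G_d$. ∎

**Lemma 12.** *If $c$ is $d$-good and $H\le|c|\le m$, then $c$ is reachable and $\mathrm{col}(c,d)\in P$.*

*Proof.* Let $(x,y)$ be a $d$-pump that makes $c$ good. Consider any word $z$ with $|z|<n^2$. Then $|\mathcal A(xz)|<H$. Since $|\mathcal A(x)|\ge n^2$, (Shift) gives one of
$$\mathcal A(xy^iz)=\mathcal A(xz)+id\ \text{ for all } i,\qquad\text{or}\qquad \mathcal A(xy^iz)=\mathcal A(xz)\ \text{ for all } i,$$
the second when the run of $z$ from $\mathcal A(x)$ has a reset. So these words fall into at most $2nH\le m$ classes of $\approx_{x,y}$. By (Search), each of them is equivalent to a word of $Z_{x,y}$.

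Now let $z$ label a shortest path in $G_d$ from the vertex of $\mathcal A(x)$ to that of $c$. Then $|z|<nd\le n^2$. The run of $z$ from $\mathcal A(x)$ therefore keeps a positive counter and follows this path, with no reset. So $\mathcal A(xz)$ has the same vertex as $c$, and $0<|\mathcal A(xz)|<H\le|c|\le m$. It follows that $c=\mathcal A(xz)+jd$ for some $0<j<m$, and
$$c+id=\mathcal A(xy^{j+i}z)\qquad\text{for all } i\ge0 .$$
In particular $c$ is reachable. Choose $z'\in Z_{x,y}$ with $z'\approx_{x,y}z$. For $i\le K$ we have $j+i<m+K$, and hence $L_{c+id}=L_{xy^{j+i}z'}$. Thus $\mathrm{col}(c,d)\in P$. ∎

*Proof of Lemma 9(2).* Let $C$ consist of the following columns:

- the *constant* columns $\mathrm{col}(c,0)$, where $c=\mathcal A(w)$ for some $w\in W$ and $|c|<H$;
- the *pumped* columns $\mathrm{col}(c,d)$, where $d\in[1,n]$, $c$ is $d$-good and $H\le|c|\le m$.

The constant columns are in $P$, by taking $x=w$ and $y=z=\varepsilon$. The pumped columns are in $P$ by Lemma 12. In both cases $c$ is reachable.

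**Claim.** *For every reachable configuration $c$ with $|c|\le H$, some column of $C$ has bottom entry $L_c$.*

*Proof of the claim.* By Lemma 4, $c$ is reached by a word of length less than $n(H+2n^2+1)\le6n^3$. Words of length less than $6n^3$ reach at most $n\cdot 6n^3=m$ configurations, so they have at most $m$ residuals. By (Search), $L_c=L_w$ for some $w\in W$. If $|\mathcal A(w)|<H$, take $\mathrm{col}(\mathcal A(w),0)$. Otherwise $H\le|\mathcal A(w)|\le|w|<m$, and Lemma 11 gives a pumped column $\mathrm{col}(\mathcal A(w),d)$. ◁

Applied to $(\iota,0)$, the claim gives a column of $C$ with bottom entry $L$. We now show that $C$ is closed.

Let $\rho=\mathrm{col}(c,d)$ be a constant or pumped column as above. The configurations $c+id$ share a state, so (C1) holds. Let $a$ be a letter and put $c'=c\cdot a$, which is reachable.

*Case 1: $d=0$, or the transition from $c$ on $a$ is a reset.* Then $a^{-1}\rho(i)=L_{c'}$ for all $i$, and $|c'|\le H$. The claim gives $\rho'\in C$ with $\rho'(0)=L_{c'}$. The pair $(\rho',0)$ satisfies (C2), and $(\rho',\mathit{reset})$ satisfies (C3).

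*Case 2: $d\ge1$, and the transition is not a reset.* Then $c'$ is $d$-good, $a^{-1}\rho(i)=L_{c'+id}$ for all $i$, and $H-1\le|c'|\le m+1$. Put
$$e=\begin{cases}-1&\text{if }|c'|=H-1,\\ +1&\text{if }|c'|=m+1,\\ \phantom{+}0&\text{otherwise.}\end{cases}$$
Since $d\le n\le m-H$, the $d$-good configuration $c'-ed$ has its counter value in $[H,m]$. So $\rho'=\mathrm{col}(c'-ed,d)$ is in $C$, and
$$\rho'(i+e)=L_{c'+id}=a^{-1}\rho(i)\qquad\text{whenever } 0\le i<K \text{ and } i+e\ge0 .$$
Thus $(\rho',e)$ satisfies (C3), and it also satisfies (C2) unless $e=-1$. If $e=-1$, then $|c'|<H$, and the claim gives $\rho''\in C$ with $\rho''(0)=L_{c'}$. The pair $(\rho'',0)$ then satisfies (C2). ∎

This proves Lemma 9, and with it Theorem 1.

## 6 Conclusion

A DOCA for the target language can be obtained by pruning a polynomial pool of pumped sequences of residuals. Minimality of counterexamples is needed only for the DFA of Lemma 5.

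As in [10], approximate minimisation follows. Given a DOCA, one can play the teacher in polynomial time, finding shortest counterexamples by a breadth-first search on pairs of configurations to the depth given by Proposition 3. The learner then returns an equivalent DOCA whose size is polynomial in the minimum.

We have not tried to reduce the exponents, and the algorithm is not meant for practical use. It would be interesting to find a smaller pool, or one that grows on demand from counterexamples.
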